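\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\pr}{\mathbf P}
\newcommand{\e}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Local limit theorems for Markov chains]{LOCAL LIMIT THEOREMS FOR MARKOV CHAINS\\ UNDER THE CONDITIONS OF THE INTEGRAL THEOREM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider diffusively scaled, time-homogeneous Markov chains in $\R^d$ which are locally elliptic and aperiodic and have uniformly square integrable jumps. We prove that every integral limit theorem for such chains implies a local limit theorem in total variation. Neither smoothness nor reversibility is required. If the covariances converge to a continuous function, then the local theorem holds in its classical form exactly when the transition kernel is asymptotically doubly stochastic. In dimension one we also obtain uniform convergence. This covers Markov chains with asymptotically zero drift and branching processes with size-dependent reproduction and immigration.
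\end{abstract}

\maketitle

\section{Introduction, main results and discussion}

For every $n\ge1$, let $\{X_k\}$ be a time-homogeneous Markov chain on a Borel set $E_n\subset\R^d$ with transition kernel $P=P_n$, and let $\mu_k=\mu_{n,k}$ be the law of $X_k$. We think of one step as taking time $1/n$. Set $\Delta=X_1-X_0$ and
$$
b_n(x)=n\,\e_x[\Delta;|\Delta|\le1],\qquad a_n(x)=n\,\e_x[\Delta\Delta^\top;|\Delta|\le1].
$$
Suppose that large jumps are negligible and that $a_n$, $b_n$ converge locally uniformly to bounded continuous functions $a$, $b$, with $a$ positive definite. Then, by the theorem of Stroock and Varadhan \cite[Chapter 11]{SV}, the chains converge weakly to a diffusion. For sums of independent lattice variables, Gnedenko's theorem passes from such an integral statement to a local one at the sole cost of aperiodicity. For Markov chains, the known local theorems cost much more.

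Konakov and Mammen \cite{KM} obtained local theorems by the parametrix method, for smooth coefficients and smooth jump densities. Kulik \cite{Ku} and Bally and Rey \cite{BR} weakened the assumptions on the jumps, keeping the coefficients smooth. The recent paper \cite{KKM} works with H\"older coefficients.

For reversible chains, Barlow and Hambly \cite{BH} and Croydon and Hambly \cite{CH} derived the local theorem from the integral one and a Harnack inequality. For non-reversible walks with bounded symmetric jumps there are the Harnack inequality of Kuo and Trudinger \cite{KT} and the Gaussian bounds of Mustapha \cite{Mu}. Local theorems in which an invariant measure appears as a prefactor are known for several random environments, see \cite{St,BCR,DG}.

Chains with asymptotically zero drift converge to Bessel processes, whose drift is singular. Local theorems for them were proved by Rosenkrantz \cite{Ro} and Alexander \cite{Al} in the case of nearest neighbour jumps. Other special structures which have been exploited are two homogeneous half-lines \cite{EPW} and the branching property. For critical branching processes with immigration, Sharipov, Tarasov and Wachtel \cite{STW} have recently removed the logarithmic moment conditions of Mellein \cite{Me}. Their stated aim was to test a strategy for general Markov chains, and they left the general case open. The purpose of the present paper is to treat this case, in every dimension.

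Let $D\subset\R^d$ be open. We write $\|\sigma\|$ for the total variation norm of a signed measure and $\|\sigma\|_K=|\sigma|(K)$. Suprema over states from $K$ are taken over $K\cap E_n$. The first three conditions below are imposed for every compact $K\subset D$.
\begin{itemize}
\item[(L)] $\displaystyle\lim_{L\to\infty}\limsup_{n\to\infty}\ \sup_{x\in K}n\,\e_x\big[|\Delta|^2\wedge1;\,|\Delta|>L/\sqrt n\big]=0$.
\item[(E)] There is $\Lambda$ such that $|b_n|\le\Lambda$ and $\Lambda^{-1}I\le a_n\le\Lambda I$ on $K$ for all large $n$.
\item[(M)] For every $L$ there is $j$ such that
$$\limsup_{n\to\infty}\ \sup\big\{\|P^j(x,\cdot)-P^j(y,\cdot)\|:x,y\in K,\ |x-y|\le L/\sqrt n\big\}<2.$$
\item[(W)] There are probability measures $\nu_t$ such that $\mu_{k_n}$ converges weakly to $\nu_t$ whenever $k_n/n\to t>0$.
\end{itemize}
Condition (L) is uniform integrability of the squared jumps, and (W) is the integral limit theorem, with an arbitrary limit. Condition (M) is a form of aperiodicity. On $n^{-1/2}\Z^d$ it holds, for example, if the probabilities of staying put and of moving to each neighbour are bounded below. The chains are not restricted outside $D$, so the limit may have boundaries and singularities.

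We call measures $m_n$ on $E_n$ \emph{almost invariant} if they converge vaguely on $D$ to a locally finite measure $m$ and
$$
\lim_{\eps\to0}\limsup_{n\to\infty}\|m_nP^{[\eps n]}-m_n\|_K=0\quad\text{for all compact }K\subset D.
$$
Vaguely convergent invariant measures have this property.

\begin{theorem}\label{T1}
Assume {\rm(L), (E), (M), (W)}, and let $m_n$ be almost invariant. Then, for all $t>0$, all continuous $v$ on $D$ and all compact $K\subset D$,
\begin{equation}\label{main1}
\limsup_{n\to\infty}\|\mu_{[nt]}-v\,m_n\|_K\le\|\nu_t-v\,m\|_K.
\end{equation}
The renewal measures $m_n=\frac1n\sum_{k<nT}\mu_k$ are always almost invariant. For this choice, $\nu_t$ is absolutely continuous on $D$ with respect to $m$ for all $t\le T$.
\end{theorem}

Thus, if $E_n$ is countable and $u=d\nu_t/dm$ is continuous, then
$$
\sum_{y\in K}\big|\pr(X_{[nt]}=y)-u(y)m_n(y)\big|\to0.
$$
If $u$ is only integrable, one applies \eqref{main1} to its continuous approximations. Note that $a_n$ and $b_n$ are not assumed to converge.

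Our second result describes when the prefactor $m_n$ can be dropped. Let $G_n$ be either $\R^d$ or a lattice $\ell_n\Z^d$ with $0<\ell_n\le n^{-1/2}$. Denote by $[\sigma]_n$ the image of a measure $\sigma$ under rounding to the nearest point of $G_n$, and by $\lambda_n$ the image of the Lebesgue measure. We shall use two further conditions.
\begin{itemize}
\item[(C)] $E_n\subset G_n$, $E_n\cap D=G_n\cap D$, and $a_n$ converges locally uniformly on $D$ to a continuous function $a$.
\item[(S)] $\|(\phi\lambda_n)P-\phi\lambda_n\|\to0$ for every $\phi\in C_c(D)$.
\end{itemize}
On a lattice, (S) says that the column sums of $P$ tend to one in the mean.

\begin{theorem}\label{T2}
Assume {\rm(L), (E), (M), (W), (C)}, and let $t>0$. Then $\nu_t$ has a density $p_t$ on $D$, and
\begin{equation}\label{main2}
\lim_{J\to\infty}\limsup_{n\to\infty}\big\|\phi\mu_{[nt]}-[\phi\nu_t]_nP^J\big\|=0,\qquad\phi\in C_c(D).
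\end{equation}
If {\rm(S)} holds, then
\begin{equation}\label{main3}
\big\|\mu_{[nt]}-[\nu_t]_n\big\|_K\to0\quad\text{for all compact }K\subset D.
\end{equation}
Conversely, if $p_t>0$ almost everywhere on $D$, then \eqref{main3} implies {\rm(S)}.
\end{theorem}

By \eqref{main2}, the whole deviation from the limiting law is produced in the last few steps. If $\nu_t(D)=1$, then \eqref{main3} extends to the norm on $\R^d$. The following consequence is a local version of the Stroock--Varadhan theorem. A law on $\Z^d$ is called aperiodic if the differences of the points of its support generate $\Z^d$.

\begin{corollary}\label{C1}
Let $G$ be $\Z^d$ or $\R^d$, let $G_n=n^{-1/2}G$, $E_n\subset G_n$ and $E_n\cap D=G_n\cap D$. Assume {\rm(L), (E), (W)}. Suppose that the law of $\sqrt n\Delta$ under $\pr_x$ converges in total variation, locally uniformly on $D$, to a law $\pi(x)$ which is continuous in $x$ in total variation. Suppose also that every $\pi(x)$ is aperiodic {\rm(}if $G=\Z^d${\rm)} or has a nonzero absolutely continuous part {\rm(}if $G=\R^d${\rm)}. Then \eqref{main3} holds for all $t>0$.
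\end{corollary}

This applies to the Euler scheme with bounded, continuous, nondegenerate coefficients and any centred noise with a density and identity covariance. With $D=\R^d\setminus\{0\}$, it also applies to chains on $\Z^d$ with drift $O(1/|x|)$ whose limiting jump law depends continuously on the direction of $x$. No modulus of continuity and no rate of convergence enter.

Let us now turn to uniform convergence. Let $d=1$ and $G_n=\ell_n\Z$. For a compact $K\subset D$ put
\begin{align*}
T_n(s)&=\sup_{x\in E_n}\pr_x\big(|\Delta|>s,\ \{X_0,X_1\}\cap K\ne\emptyset\big),\\
g_n(s)&=\ell_n^{-1}\sup\{P(x,y):x\in E_n,\ y\in K,\ |x-y|\ge s\}.
\end{align*}
We strengthen (L) and (S) as follows, again for every $K$.
\begin{itemize}
\item[(L$'$)] $g_n(0)=O(\sqrt n)$ and $\displaystyle\lim_{L\to\infty}\limsup_{n\to\infty}\int_{L/\sqrt n}^1\big(nsT_n(s)+g_n(s)\big)\,ds=0$.
\item[(S$'$)] $\displaystyle\lim_{L\to\infty}\limsup_{n\to\infty}\ \sup_{y\in K}\Big|\sum_{x:\,|x-y|\le L/\sqrt n}P(x,y)-1\Big|=0$.
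\end{itemize}
If $\ell_n=n^{-1/2}$, then (L$'$) holds whenever $\sqrt n|\Delta|$ has a square integrable stochastic majorant.

\begin{theorem}\label{T3}
Let $d=1$ and assume {\rm(L$'$), (E), (M), (W), (C), (S$'$)}. Then, for every $t>0$, the measure $\nu_t$ has a continuous density $p_t$ on $D$, and
$$
\sup_{y\in K}\big|\ell_n^{-1}\pr(X_{[nt]}=y)-p_t(y)\big|\to0\quad\text{for all compact }K\subset D.
$$
\end{theorem}

\begin{corollary}\label{C2}
Let $\{Z_k\}$ be a Markov chain on $\Z_+$ with jumps $\xi(x)$. Assume that $|\xi(x)|$ has a square integrable stochastic majorant, that $\e\xi(x)=O(1/x)$, and that $\xi(x)$ converges in law to an aperiodic variable as $x\to\infty$. If $Z_n/\sqrt n$ converges in law, then the limit has a continuous density $p$ on $(0,\infty)$, and
$$
\sqrt n\,\pr(Z_n=k)-p(k/\sqrt n)\to0
$$
uniformly for $k/\sqrt n$ in compact subsets of $(0,\infty)$.
\end{corollary}

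\begin{corollary}\label{C3}
Let $\{Y_k\}$ be a Markov chain on $\Z_+$ which moves from $j$ to $\xi_1(j)+\dots+\xi_j(j)+\eta(j)$. The summands are independent, nonnegative and integer valued, and the $\xi_i(j)$ are copies of $\xi(j)$. Assume that $\xi(j)$ and $\eta(j)$ have stochastic majorants $\widehat\xi$ and $\widehat\eta$ with $\e\widehat\xi^{\,2}<\infty$ and $\e\widehat\eta<\infty$. Assume also that $\e\xi(j)=1+O(1/j)$ and that $\xi(j)$ converges in law to an aperiodic variable. If $Y_n/n$ converges in law, then the limit has a continuous density $p$ on $(0,\infty)$, and
$$
n\,\pr(Y_n=k)-p(k/n)\to0
$$
uniformly for $k/n$ in compact subsets of $(0,\infty)$.
\end{corollary}

The integral theorems needed here, with Gamma limits for $Z_n^2/n$ and $Y_n/n$, can be found in \cite{La,Se,Ho,DKW}. When the laws do not depend on $j$, Corollary \ref{C3} is the assertion to which the main theorem of \cite{STW} is reduced in the last section of that paper.

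Two restrictions in our results cannot be removed. The first is homogeneity in time. Fabes and Kenig \cite{FK} found a continuous, uniformly elliptic coefficient $a(t,x)$ on the line whose diffusion has a singular law at a certain time. Lazy nearest neighbour approximations of this diffusion satisfy the analogues of all conditions of Theorem \ref{T2}, but not its conclusion. The second is the dimension in Theorem \ref{T3}. For $d\ge2$ and continuous $a$, the density $p_t$ can be locally unbounded, as follows from Bauman's example \cite{Ba} and Escauriaza's bounds \cite{Es}.

Let us explain the method. As proposed in \cite{STW}, we split off the last $\eps n$ steps and compare them with a Gaussian law. The difficulty is that a small error in the covariance is repeated on about $\log n$ scales. We first average over time. The errors then do not accumulate, by the $L_p$ theory of parabolic equations and an absorption argument in the manner of \cite[Chapter 7]{SV}. Next we prove an estimate of Krylov--Safonov type \cite{KS} for chains with only two moments. It says that a small shift of the starting point or of the starting time is forgotten. For a homogeneous chain this is also a shift of the terminal time, and so the averaging can be removed. Combining weak convergence with a H\"older estimate is an idea from \cite{BH,CH}. There, symmetry gives regularity in the terminal point, whereas we only need regularity in the starting point.

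The paper is organized as follows. Section 2 deals with occupation measures, and Section 3 contains the H\"older estimate. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 4, 5 and 6, and the corollaries in Section 7. The letters $C$, $c$ denote positive constants which do not depend on $n$, and all estimates for the chains are meant for large $n$. We write $B_s$ for the open ball of radius $s$ around $0$, and $K^\delta$ for the closed $\delta$-neighbourhood of $K$. We fix a smooth even probability density $\zeta$ with support in $B_1$ and put $\zeta_r(x)=r^{-d}\zeta(x/r)$.

\section{Estimates for the occupation measure of an adapted sequence}

In this section $p=d+2$ and $q=p/(p-1)$, and constants depend only on $d$ and $\Lambda$. Let $\mathcal S$ be the set of symmetric matrices with eigenvalues in $[\Lambda^{-1},\Lambda]$, and set
$$
F^+(M)=\max_{a\in\mathcal S}\tfrac12\tr(aM),\qquad F^-(M)=\min_{a\in\mathcal S}\tfrac12\tr(aM).
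$$
Let $\mathcal W$ be the space of functions $u(t,x)$ with $u,\partial_tu,\nabla u,\nabla^2u\in L_p(\R^{1+d})$.

\subsection{Two facts on parabolic equations}
We shall use the following known results.

\smallskip
(A) \emph{Let $F$ be $F^+$, $F^-$ or $M\mapsto\frac12\tr(aM)$ with $a\in\mathcal S$. Let $f\in L_p$ vanish for $t>T$, where $T\le4$. Then there is $u\in\mathcal W$, vanishing for $t\ge T$, such that
$$
\partial_tu+F(\nabla^2u)+f=0\ \text{ a.e. on }\{t>-1\},\qquad\sup|u|+\|u\|_{\mathcal W}\le C\|f\|_p.
$$
If $f\ge0$, then $u\ge0$ for $t>-1$.}

\smallskip
This is the whole-space solvability theorem for $\partial_tu+F(\nabla^2u)-u=f$ with $p>d+1$ and convex, positively homogeneous $F$, see Dong, Krylov and Li \cite[Section 5]{DKL}. One multiplies the solution by $e^{-t}$ and by a cutoff in $t$. The case of $F^-$ is obtained by changing the sign of $u$. The bound on $\sup|u|$ is the Sobolev embedding, and the last claim is the maximum principle.

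\smallskip
(B) \emph{Let $\Gamma\subset(1,2)\times B_1$ have measure at least $\vartheta>0$. If $u\in\mathcal W$ satisfies $u\ge0$ and $\partial_tu+F^-(\nabla^2u)\le-1_\Gamma$ in $(0,2)\times B_1$, then $u(0,0)\ge c(d,\Lambda,\vartheta)>0$.}

\smallskip
Since $F^-(\nabla^2u)=\frac12\tr(a\nabla^2u)$ for a measurable $a(t,x)\in\mathcal S$, this is Krylov's lower bound for the time spent by a diffusion in a set of positive measure, see \cite{Kr1} and \cite[Section 5]{Kr2}.

\subsection{Regular sequences}
Let $h,\eps\in(0,1]$ and $L\ge1$. We call a sequence $\{V_k\}$ in $\R^d$, adapted to $\{\mathcal F_k\}$, \emph{$(h,L,\eps)$-regular} if $V_0=0$ and the increments $\Delta_k=V_{k+1}-V_k$ satisfy, almost surely,
\begin{gather*}
|\e[\Delta_k|\mathcal F_k]|\le\eps h,\qquad A_k:=h^{-1}\e[\Delta_k\Delta_k^\top|\mathcal F_k]\in\mathcal S,\\
\e\big[|\Delta_k|^2;|\Delta_k|>L\sqrt h\,\big|\mathcal F_k\big]\le\eps h.
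\end{gather*}
Put $N=\lceil3/h\rceil$ and
$$
\gamma=h\sum_{k<N}\pr\big((kh,V_k)\in\cdot\big).
$$
For $R\ge L$ put $r=R\sqrt h$ and $Q_r=(-r^2,r^2)\times B_r$. Let $\bar\zeta_r(t,x)=r^{-2}\zeta^0(t/r^2)\zeta_r(x)$, where $\zeta^0$ is a smooth even probability density with support in $(-1,1)$.

\begin{lemma}\label{L:ito}
Let $u\in\mathcal W$, $v=u*\bar\zeta_r$ and
$$
\Sigma=h\,\e\sum_{k<N}\big(\partial_tv+\tfrac12\tr(A_k\nabla^2v)\big)(kh,V_k).
$$
Then
$$
\big|\e v(Nh,V_N)-v(0,0)-\Sigma\big|\le C(\eps+L/R)\,\|u\|_{\mathcal W}\,\|\gamma*\bar\zeta_r\|_q.
$$
\end{lemma}

\begin{proof}
For $z=(t,x)$, let $H_s(z)$ be the mean of $|\partial_tu|+|\nabla u|+|\nabla^2u|$ over $z+Q_s$. On the closure of $z+Q_r$ we have
\begin{equation}\label{derivs}
|\nabla v|+|\nabla^2v|+r|\nabla^3v|+r^2|\partial_t\nabla^2v|+r^2|\partial_t^2v|\le CH_{2r}(z).
\end{equation}
For $g\ge0$ on $\R^d$ set $\mathcal Mg(x)=\sup_s\big(|B_s|^{-1}\int_{x+B_s}g^d\big)^{1/d}$. This operator is bounded on $L_p$, because $p>d$. We apply it in the space variable. Every smooth $w$ satisfies the Calder\'on--Zygmund inequality
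\begin{equation}\label{CZ}
|w(x+y)-w(x)-y\cdot\nabla w(x)|\le C|y|^2\,\mathcal M|\nabla^2w|(x).
\end{equation}
Indeed, by the Sobolev and Poincar\'e inequalities, $w$ is within $Cs^2\mathcal M|\nabla^2w|(x)$ of an affine function on $x+B_s$. Comparing these affine functions for $s=2^{-i}|y|$, $i\ge0$, gives \eqref{CZ}.

Write
$$
v(t+h,x+y)-v(z)=h\,\partial_tv(z)+y\cdot\nabla v(t+h,x)+\tfrac12y^\top\nabla^2v(z)y+\varrho(y).
$$
If $|y|\le L\sqrt h$, then \eqref{derivs} gives $|\varrho(y)|\le C(L/R)(h+|y|^2)H_{2r}(z)$. For arbitrary $y$, we apply \eqref{CZ} to $v(t+h,\cdot)$ and use $|\nabla^2v(t+h,\cdot)|\le CH_{2r}(t,\cdot)$. This gives $|\varrho(y)|\le C(hR^{-2}+|y|^2)\mathcal MH_{2r}(z)$.

Now take $z=(kh,V_k)$ and $y=\Delta_k$, compute conditional expectations and sum over $k$. Since $H_{2r}\le\mathcal MH_{2r}$, the quantity to be estimated is at most $C(\eps+L/R)\gamma(\mathcal MH_{2r})$. Next, $H_{2r}(z)\le CH_{3r}(z+z')$ for all $z'\in Q_r$. Therefore $\mathcal MH_{2r}\le C(\mathcal MH_{3r})*\bar\zeta_r$, and
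$$
\gamma(\mathcal MH_{2r})\le C\|\mathcal MH_{3r}\|_p\|\gamma*\bar\zeta_r\|_q\le C\|u\|_{\mathcal W}\|\gamma*\bar\zeta_r\|_q.\qedhere
$$
\end{proof}

Set $S=(5/4,7/4)\times B_{1/2}$, and denote the normal law by $\mathcal N(x,a)$.

\begin{lemma}\label{L:occ}
There is $\eps_0>0$ such that the following holds whenever $\eps+L/R\le\eps_0$ and $r\le1/4$.
\begin{itemize}
\item[(a)] $\|\gamma*\bar\zeta_r\|_q\le C$.
\item[(b)] If $\Gamma\subset S$, $|\Gamma|\ge|S|/2$ and $z_0\in[0,1/16]\times\overline{B}_{1/4}$, then
$$\pr\big(z_0+(kh,V_k)\in\Gamma+Q_r\text{ for some }k<N\big)\ge c.$$
\item[(c)] If $|A_k-a|\le\eps$ for all $k$ and a fixed $a\in\mathcal S$, and if $f\in L_p$ vanishes for $t>2$, then
$$\Big|\gamma(f*\bar\zeta_r)-\int_0^3\!\!\int(f*\bar\zeta_r)(t,y)\,\mathcal N(0,ta)(dy)\,dt\Big|\le C(\eps+L/R)\|f\|_p.$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $f\ge0$ vanish for $t>4$, let $\|f\|_p\le1$, and take $u$ from (A) with $F=F^+$. For every constant $a\in\mathcal S$ we have $\partial_tu+\frac12\tr(a\nabla^2u)\le-f$, and this inequality survives convolution. Hence $\Sigma\le-\gamma(f*\bar\zeta_r)$. By Lemma \ref{L:ito},
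$$
\int f\cdot(\gamma*\bar\zeta_r)=\gamma(f*\bar\zeta_r)\le C+C\eps_0\|\gamma*\bar\zeta_r\|_q.
$$
The norm on the right is finite. Taking the supremum over $f$, we obtain (a) for small $\eps_0$.

(b) Apply (A) with $F=F^-$ and $f=1_{\Gamma-z_0}$. For every $z\in Q_{1/4}$ the set $\Gamma-z_0-z$ lies in $(1,2)\times B_1$. So (B) gives $u\ge c_1$ on $Q_{1/4}$, and $v(0,0)\ge c_1$. This time $\Sigma\ge-\gamma(f*\bar\zeta_r)$ and $v(Nh,\cdot)=0$. By Lemma \ref{L:ito} and (a),
$$
\gamma(f*\bar\zeta_r)\ge c_1-C\eps_0\ge c_1/2
$$
after decreasing $\eps_0$. The left hand side is at most $Nh\le4$ times the probability in (b).

(c) Apply (A) with the linear operator. By It\^o's formula the double integral equals $v(0,0)$. By (a),
$$
|\Sigma+\gamma(f*\bar\zeta_r)|\le C\eps\,\gamma(|\nabla^2u|*\bar\zeta_r)\le C\eps\|f\|_p.
$$
It remains to use Lemma \ref{L:ito} and (a) once more.
\end{proof}

\section{Estimates for the transition probabilities of $X_k$}

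From now on we assume (L), (E) and (M). Fix a compact $K\subset D$ and $\delta\in(0,1/4)$ with $K^{5\delta}\subset D$, and take $\Lambda$ from (E) for $K^{5\delta}$. Since $K$ is arbitrary, whatever is proved for $K$ may be used for its neighbourhoods.

By Taylor's formula,
\begin{equation}\label{gen}
n|Pg(x)-g(x)|\le C\|g\|_{C^2},\qquad x\in K.
\end{equation}
Take a smooth $g(z)$ which is comparable with $|z-x|^2\wedge1$ and equals its maximum outside $x+B_\delta$. Then $n(Pg-g)\le C$ on the whole of $E_n$. Hence, for all stopping times $\tau\le k$,
\begin{equation}\label{disp}
\e_x\big[|X_\tau-x|^2\wedge1\big]\le Ck/n,\qquad x\in K.
\end{equation}

\subsection{Rescaling}
Start the chain at $x\in K^\delta$. For $n^{-1/2}\le\rho\le\delta^2$ put $h=1/(\rho^2n)$. Let $\tau$ be the first $k$ with $|X_k-x|>\sqrt\rho$. Define $V_0=0$ and
$$
V_{k+1}-V_k=\rho^{-1}(X_{k+1}-X_k)1\{|X_{k+1}-X_k|\le1\},\qquad k<\tau.
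$$
For $k\ge\tau$ use independent increments with law $\mathcal N(0,ha_n(x))$. By \eqref{disp},
\begin{equation}\label{couple}
\pr\big(V_k\ne(X_k-x)/\rho\text{ for some }k\le N\big)\le\pr(\tau\le N)\le C\rho.
\end{equation}
For $k<\tau$ the conditional mean of the increment is $h\rho\,b_n(X_k)$, and $A_k=a_n(X_k)$. Thus (L) and (E) imply the following. For every $\eps>0$ there are $L$, $\rho_0$ and $n_0$ such that $\{V_k\}$ is $(h,L,\eps)$-regular for all $x\in K^\delta$, $\rho\le\rho_0$ and $n\ge n_0$. Under (C) we may require in addition that $|A_k-a(x)|\le\eps$.

\subsection{The H\"older estimate}
For $y\in K$ put
$$
\mathcal C_s=\{(k,x):0\le k\le s^2n,\ x\in E_n,\ |x-y|\le s\}.
$$

\begin{lemma}\label{L:one}
There are $\theta,\rho_0,R_0>0$ with the following property. If $y\in K$, $R_0/\sqrt n\le\rho\le\rho_0$, $N_1=[4\rho^2n]$ and $0\le f\le1$, then the oscillation of $w(k,x)=P^{N_1-k}f(x)$ over $\mathcal C_{\rho/4}$ is at most $1-\theta$.
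\end{lemma}

\begin{proof}
Take $\eps=\eps_0/2$, the corresponding $L$, and $R=2L/\eps_0$. We first show that there are $j$ and $\kappa>0$ such that
\begin{equation}\label{micro}
|w(k,x)-w(k',x')|\le1-\kappa
\end{equation}
whenever $x,x'\in K^\delta$, $|x-x'|\le2R/\sqrt n$, $0\le k'-k\le2R^2$ and $k'\le N_1-j$. By \eqref{disp}, there is $L'$ with $\pr_x(|X_{k'-k}-x'|\le L'/\sqrt n)\ge1/2$. On this event, (M) gives $|w(k',X_{k'-k})-w(k',x')|\le1-2\kappa$ for suitable $j$ and $\kappa$. Taking expectations, we get \eqref{micro}.

Let $h=1/(\rho^2n)$ and $r=R\sqrt h$, and choose $R_0\ge4R+j$. Then $r\le1/4$. For $z\in S$, let $\Pi(z)$ be the set of pairs $(k,x)$ with $(kh,(x-y)/\rho)\in z+Q_r$. Inequality \eqref{micro} applies to any two elements of $\Pi(z)$. Therefore $w\ge\kappa/2$ on the whole of $\Pi(z)$, or $w\le1-\kappa/2$ on the whole of $\Pi(z)$. Each alternative holds on a relatively closed subset of $S$, and one of these two subsets has measure at least $|S|/2$. Call it $\Gamma$. Replacing $f$ by $1-f$ if necessary, we may assume that it corresponds to the first alternative.

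Start the space-time chain at $(k,x)\in\mathcal C_{\rho/4}$. By Lemma \ref{L:occ}(b) and \eqref{couple}, it visits $\{w\ge\kappa/2\}$ before time $N_1$ with probability at least $c-C\rho$. This exceeds $c/2$ if $\rho_0$ is small. Along the chain, $w$ is a nonnegative martingale. Hence $w(k,x)\ge c\kappa/4=:\theta$.
\end{proof}

\begin{proposition}\label{P:holder}
There are $\alpha\in(0,1)$ and $C$ such that, for all $y\in K$, $x\in E_n$, $1\le l\le n$ and $0\le k\le l$,
$$
\|P^l(y,\cdot)-P^{l-k}(x,\cdot)\|\le C\Big(\frac{1+k+n|x-y|^2}{l}\Big)^\alpha.
$$
\end{proposition}

\begin{proof}
Let $0\le f\le1$ and $w(k,x)=P^{l-k}f(x)$. Let $\omega(s)$ be the oscillation of $w$ over $\mathcal C_s\cap\{k\le l\}$. For $\beta\in(0,1)$ to be chosen, put
$$
s_0=R_0/\sqrt n,\qquad H=\sup_{s\ge s_0}s^{-\beta}\omega(s)<\infty,\qquad\rho_1=\min\{\rho_0,\tfrac12\sqrt{l/n}\}.
$$
Let $s_0\le\rho\le\rho_1$, $N_1=[4\rho^2n]$ and $A\ge2$. Write $w(N_1,\cdot)=f_1+f_2$, where $f_1$ is $w(N_1,\cdot)$ truncated at the infimum and the supremum of $w$ over $\mathcal C_{A\rho}\cap\{k\le l\}$. Then $f_2(z)=0$ for $|z-y|\le A\rho$, and $|f_2(z)|\le\omega(|z-y|)$ otherwise. Consequently,
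$$
|f_2(z)|\le\big(H(A\rho)^{\beta-2}+1\big)\big(|z-y|^2\wedge1\big).
$$
Applying Lemma \ref{L:one} to $f_1$ and \eqref{disp} to $f_2$, we obtain
$$
\omega(\rho/4)\le(1-\theta+CA^{-2})H(A\rho)^\beta+C\rho^2.
$$
Choose first $A$ and then $\beta$ so that $\vartheta:=(1-\theta+CA^{-2})(4A)^\beta<1$. Then $s^{-\beta}\omega(s)\le\vartheta H+C$ for $s_0\le s\le\rho_1/4$. For $s>\rho_1/4$ we have $s^{-\beta}\omega(s)\le(4/\rho_1)^\beta$. It follows that $H\le C(n/l)^{\beta/2}$. Taking $s=\max\{s_0,\sqrt{k/n},|x-y|\}$, we get the claim with $\alpha=\beta/2$.
\end{proof}

\section{Comparison with an almost invariant measure}

From now on we also assume (W).

\begin{lemma}\label{L:cut}
Let $0\le\phi\in C_c(D)$ have support $K$. There is a function $\omega(s)\to0$, $s\to0$, such that, for every measure $m$ on $E_n$ with $m(K)<\infty$,
$$
\|(\phi m)P^k-\phi\cdot(mP^k)\|\le|mP^k(\phi)-m(\phi)|+2m(K)\,\omega(k/n).
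$$
\end{lemma}

\begin{proof}
The left hand side is at most $\iint|\phi(x)-\phi(y)|\,m(dx)P^k(x,dy)$. By \eqref{disp} and uniform continuity, the points $x\in K$ contribute at most $m(K)\omega(k/n)$. The other points contribute
$$
mP^k(\phi)-\int_KP^k\phi\,dm\le mP^k(\phi)-m(\phi)+m(K)\omega(k/n).\qedhere
$$
\end{proof}

\begin{lemma}\label{L:time}
Let $t>0$, $k=[nt]$ and $\phi\in C_c(D)$. Then
\begin{align}
&\lim_{\eps\to0}\limsup_{n\to\infty}\max_{|i|\le\eps n}\|\phi\mu_{k+i}-\phi\mu_k\|=0,\label{time1}\\
&\lim_{\eps\to0}\limsup_{n\to\infty}\max_{0\le i\le\eps n}\|(\phi\mu_k)P^i-\phi\mu_k\|=0.\label{time2}
\end{align}
\end{lemma}

\begin{proof}
We may assume that $\phi\ge0$. By (W) and a diagonal argument,
$$
\lim_{s\to0}\limsup_{n\to\infty}\max_{|j-nt|\le2sn}|\mu_j(\phi)-\nu_t(\phi)|=0.
$$
Let $l=[sn]$ with $s$ small, and let $|i|\le\eps n$ with $\eps<s/2$. By Lemma \ref{L:cut}, the measure $\phi\mu_{k+i}$ differs from $(\phi\mu_{k-l})P^{l+i}$ by a quantity which vanishes as $n\to\infty$ and then $s\to0$, uniformly in $i$. By Proposition \ref{P:holder},
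$$
\|(\phi\mu_{k-l})P^{l+i}-(\phi\mu_{k-l})P^l\|\le C(\eps/s)^\alpha+o(1).
$$
Letting $\eps\to0$ and then $s\to0$, we obtain \eqref{time1}. Relation \eqref{time2} follows from \eqref{time1} and Lemma \ref{L:cut}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $\phi\in C_c(D)$ with $1_K\le\phi\le1$. The signed measures $\sigma_n=\phi\mu_{[nt]}-\phi v\,m_n$ have bounded norms and converge weakly to $\sigma=\phi\nu_t-\phi v\,m$. We apply \eqref{time2} to the first term, and Lemma \ref{L:cut} with the positive and negative parts of $\phi v$ to the second. This gives
\begin{equation}\label{slow}
\lim_{\eps\to0}\limsup_{n\to\infty}\|\sigma_nP^{[\eps n]}-\sigma_n\|=0.
\end{equation}
Let $\{\chi_i\}$ be a finite continuous partition of unity on the support of $\phi$, with supports of diameter at most $s$. Pick $x_i\in E_n$ in the support of $\chi_i$; if there is no such point, the corresponding term is zero. By Proposition \ref{P:holder},
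$$
\Big\|\sigma_nP^{[\eps n]}-\sum_i\sigma_n(\chi_i)P^{[\eps n]}(x_i,\cdot)\Big\|\le C(s^2/\eps)^\alpha+o(1).
$$
Moreover, $\sum_i|\sigma_n(\chi_i)|\to\sum_i|\sigma(\chi_i)|\le\|\sigma\|$. Letting $s\to0$ and using \eqref{slow}, we conclude that $\limsup\|\sigma_n\|\le\|\sigma\|$. Letting $\phi\downarrow1_K$ gives \eqref{main1}.

The renewal measures satisfy $\|m_nP^k-m_n\|\le2k/n$, and they converge weakly to $m=\int_0^T\nu_s\,ds$. The norm is lower semicontinuous under weak convergence, so \eqref{time1} implies that $\|\phi\nu_s-\phi\nu_t\|\to0$ as $s\to t$. Thus $\phi\nu_t$ is the limit in norm of the measures $\eps^{-1}\int_{t-\eps}^t\phi\nu_s\,ds$. These are absolutely continuous with respect to $m$, and hence so is $\phi\nu_t$.
\end{proof}

\section{Approximation by a Gaussian law}

In this section we assume (C).

\begin{proposition}\label{P:gauss}
For every $\theta>0$ there are $R$ and $\rho_0>0$ such that, for all $\rho\le\rho_0$,
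$$
\limsup_{n\to\infty}\ \sup_{x\in K}\big\|P^{[\rho^2n]}(x,\cdot)*\zeta_{R/\sqrt n}-\mathcal N(x,\rho^2a(x))\big\|\le\theta.
$$
\end{proposition}

\begin{proof}
We use the rescaling of Section 3.1, with $r=R\sqrt h$. We have to bound the norm of
$$
\sigma=\pr_x\big((X_{[1/h]}-x)/\rho\in\cdot\big)*\zeta_r-\mathcal N(0,a(x)).
$$
This is a difference of probability measures. Hence $\|\sigma\|\le2\|\sigma\|_{B_A}+CA^{-2}$ for every $A$.

Let $|g|\le1_{B_A}$, $s\in(0,1)$ and $f(t,y)=s^{-1}1_{(1,1+s)}(t)g(y)$. Then $(f*\bar\zeta_r)(t,y)=\psi(t)(g*\zeta_r)(y)$, where $\psi$ is a probability density on $[1-r^2,1+s+r^2]$. As $n\to\infty$ we have $r\to0$ and $h\sum_k\psi(kh)\to1$. If $\psi(kh)>0$, then Proposition \ref{P:holder} gives
$$
\|P^k(x,\cdot)-P^{[1/h]}(x,\cdot)\|\le Cs^\alpha+o(1).
$$
Together with \eqref{couple}, this yields
$$
\gamma(f*\bar\zeta_r)=\e_x(g*\zeta_r)\big((X_{[1/h]}-x)/\rho\big)+O(s^\alpha+\rho)+o(1).
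$$
The double integral in Lemma \ref{L:occ}(c) equals $\int g\,d\mathcal N(0,a(x))+O(s)+o(1)$. All bounds are uniform in $x$ and $g$. By that lemma,
$$
\limsup_{n\to\infty}\ \sup_{x\in K}\|\sigma\|\le CA^{-2}+C(s^\alpha+\rho)+C_{A,s}(\eps+L/R).
$$
It remains to choose $A$ and $s$, then $\eps$ (which determines $L$), and finally $R$ and $\rho_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
It suffices to consider $0\le\phi\le1$. Put $\sigma_n=\phi\mu_{[nt]}$ and fix $\theta>0$. Take $R$ from Proposition \ref{P:gauss} for the support of $\phi$. By \eqref{time2}, we can choose $\rho\le\rho_0$ with $\limsup\|\sigma_nP^{[\rho^2n]}-\sigma_n\|\le\theta$.

The map $x\mapsto\mathcal N(x,\rho^2a(x))$ is continuous in norm. So $\int\mathcal N(x,\rho^2a(x))\sigma_n(dx)$ converges in norm to the absolutely continuous measure
$$
\nu'=\int\mathcal N(x,\rho^2a(x))\,\phi(x)\nu_t(dx).
$$
Consequently, $\limsup\|\sigma_n*\zeta_{R/\sqrt n}-\nu'\|\le2\theta$. By lower semicontinuity, $\|\phi\nu_t-\nu'\|\le2\theta$. Since $\theta$ is arbitrary, $\phi\nu_t$ is absolutely continuous. Furthermore, the measures $\sigma_n'=[\sigma_n*\zeta_{R/\sqrt n}]_n$ satisfy
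$$
\limsup_{n\to\infty}\|\sigma_n'-[\phi\nu_t]_n\|\le4\theta.
$$
The measure $\sigma_n'$ is obtained from $\sigma_n$ by moving mass by at most $(R+\sqrt d)/\sqrt n$. Hence $\|\sigma_nP^J-\sigma_n'P^J\|\le C_RJ^{-\alpha}$, by Proposition \ref{P:holder}. Also, $\|\sigma_nP^J-\sigma_n\|\to0$ for fixed $J$, by \eqref{time2}. Therefore,
$$
\limsup_{n\to\infty}\|\sigma_n-[\phi\nu_t]_nP^J\|\le4\theta+C_RJ^{-\alpha},
$$
which proves \eqref{main2}.

Let $\mathcal L$ be the space of integrable functions with compact support in $D$, which we identify with measures. Let $\mathcal G$ consist of those $g\in\mathcal L$ for which $\|[g]_nP-[g]_n\|\to0$. Rounding and $P$ are contractions, so $\mathcal G$ is a closed subspace of $\mathcal L$ in the $L_1$ norm. By uniform continuity,
$$
\|[\phi]_n-\phi\lambda_n\|\to0\quad\text{and}\quad\|[\phi\nu_t]_n-\phi[\nu_t]_n\|\to0,\qquad\phi\in C_c(D).
$$
In particular, (S) is equivalent to $\mathcal G=\mathcal L$.

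If (S) holds, then $\phi p_t\in\mathcal G$, so the factor $P^J$ can be dropped from \eqref{main2}. This gives \eqref{main3}. Conversely, \eqref{main3} and \eqref{time2} with $i=1$ show that $\phi p_t\in\mathcal G$ for all $\phi\in C_c(D)$. If $p_t>0$ almost everywhere, these functions are dense in $\mathcal L$, and (S) follows.
\end{proof}

\section{Proof of the uniform local limit theorem}

We now work under the assumptions of Theorem \ref{T3}, with $T_n$ and $g_n$ defined for $K^{5\delta}$. These functions are nonincreasing. Hence (L$'$) implies that $nT_n(s)\to0$ and $g_n(s)\to0$ for every fixed $s>0$, and integration by parts gives (L). It also follows that \eqref{gen} holds for \emph{all} $x\in E_n$ if $g$ is constant outside $K^{2\delta}$.

\subsection{Upper bounds}
Put $f_y=\sqrt n\,1_{[y-n^{-1/2},\,y+n^{-1/2}]}$.

\begin{lemma}\label{L:upper}
For all $y\in K$, $z\in E_n$ and $0\le k\le n$,
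$$
P^kf_y(z)\le C\min\bigg\{\sqrt{\frac n{k+1}},\ \frac{\sqrt{(k+1)/n}}{|z-y|^2\wedge1}\bigg\}.
$$
\end{lemma}

\begin{proof}
We first bound the renewal function. Fix $L\ge1$ such that $n\e_x[\Delta^2;|\Delta|\le L/\sqrt n]\ge1/(2\Lambda)$ on $K^{2\delta}$. Let $\chi$ be smooth and nondecreasing, with $\chi(s)=s$ for $s\le\delta/2$, and constant for $s\ge\delta$. Put
$$
F(x)=\chi\big(\sqrt{(x-y)^2+L^2/n}\big).
$$
Then $|F'|\le C$ and $F''\ge-C$, and $F''\ge c\sqrt n$ for $|x-y|\le(L+1)/\sqrt n$. Moreover, $F$ equals its maximum outside $K^\delta$. Taylor's formula on $K^{2\delta}$, and the relation $nT_n(\delta)\to0$ elsewhere, give $n(PF-F)\ge cf_y-C$ on $E_n$.

By \eqref{disp}, $P^jF(z)-F(z)\le C\sqrt{j/n}$ for $z\in K^\delta$. For other $z$ this difference is nonpositive. Summing over time, we obtain
\begin{equation}\label{ren}
\sum_{k<j}P^kf_y(z)\le C\sqrt{nj},\qquad z\in E_n,\ j\le n.
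\end{equation}

Put $M_k=\sup_zP^kf_y(z)$ and $\Theta_k=\max_{i\le k}\sqrt{(i+1)/n}\,M_i$. We next show that
\begin{equation}\label{off}
P^kf_y(z)\le C\Theta_k\,\rho^{-2}\sqrt{(k+1)/n},\qquad\rho=|z-y|\wedge\delta.
\end{equation}
This is obvious if $\rho\le4/\sqrt n$. Otherwise set
$$
k_i=[2^{-i}k],\qquad\rho_i=\tfrac\rho2(1+2^{-i/8}),\qquad S_i=\sup_{|x-y|\ge\rho_i}P^{k_i}f_y(x).
$$
Apply \eqref{gen} to a smooth function which equals $1$ on $y+B_{\rho_{i+1}}$ and $0$ outside $y+B_{\rho_i}$. We see that, for $|x-y|\ge\rho_i$,
$$
\pr_x\big(|X_{k_i-k_{i+1}}-y|<\rho_{i+1}\big)\le C\rho^{-2}2^{i/4}k_i/n.
$$
Since $M_{k_{i+1}}\le\Theta_k\sqrt{2n/k_i}$ for $k_i\ge1$, the Markov property gives
$$
S_i\le S_{i+1}+C\Theta_k\rho^{-2}2^{-i/4}\sqrt{k/n}.
$$
Finally, $S_i=0$ when $k_i=0$. Summing over $i$ proves \eqref{off}.

It remains to bound $\Theta=\Theta_{[\eps_1n]}$ for some $\eps_1>0$, because $M_k$ is nonincreasing. Assume that $\Theta>0$. Let $k\le\eps_1n$ attain the maximum in the definition of $\Theta$, and choose $z$ with $P^kf_y(z)\ge M_k/2$. If $|z-y|\ge\delta$, then \eqref{off} gives $\Theta\le C\Theta(k+1)/n$, which is impossible for small $\eps_1$. So $z\in K^\delta$.

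By maximality, $M_{[k/2]}\le\sqrt2M_k$. Applying Proposition \ref{P:holder} to the function $P^{[k/2]}f_y$, we get, for $k\ge1$ and $i\le k/2$,
$$
|P^kf_y(z)-P^{k-i}f_y(z)|\le C\big((1+i)/k\big)^\alpha M_k.
$$
Hence there is a constant $\theta>0$ such that $P^{k-i}f_y(z)\ge M_k/4$ for all $i\le\theta k$, provided that $k\ge1/\theta$. In this case \eqref{ren} gives $\theta kM_k\le C\sqrt{nk}$, that is, $\Theta\le C$. If $k<1/\theta$, the same conclusion follows from $M_k\le\sqrt n$.
\end{proof}

In particular, for $k\ge nt/2$ and all intervals $I\subset K^{4\delta}$,
\begin{equation}\label{conc}
\mu_k(I)\le C\big(|I|+n^{-1/2}\big).
\end{equation}

\subsection{Short intervals}

\begin{lemma}\label{L:meso}
The measure $\nu_t$ has a continuous density $p_t$ on $D$. There is a function $\kappa(R)\to0$, $R\to\infty$, such that, whenever $k_n/n\to t$,
$$
\limsup_{n\to\infty}\ \sup_{y\in K}\big|(\mu_{k_n}*\zeta_{R/\sqrt n})(y)-p_t(y)\big|\le\kappa(R).
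$$
\end{lemma}

\begin{proof}
Let $R\ge1$, $r=R/\sqrt n$ and $\zeta^y=\zeta_r(\cdot-y)$. The constants below depend neither on $R$ nor on the sequence $k_n$. Put
$$
j=[\eps n],\qquad\bar\mu=\frac1j\sum_{i=1}^j\mu_{k_n-i}.
$$
Since $\zeta^y\le Cr^{-1}\int_{y-r}^{y+r}f_{y'}\,dy'$, Lemma \ref{L:upper} provides bounds for $P^k\zeta^y$. Let $l=[sn]$ with $4\eps\le s<t\wedge1$, and let $i\le j$. For $|z-y|\le\delta$, Lemma \ref{L:upper} and Proposition \ref{P:holder} give
$$
|P^l\zeta^y(z)-P^{l-i}\zeta^y(z)|\le Cs^{-1/2}(\eps/s)^\alpha.
$$
For other $z$, both terms are at most $C\sqrt s$. Integrating against $\mu_{k_n-l}$, we obtain
\begin{equation}\label{avg}
\sup_{y\in K}|\mu_{k_n}(\zeta^y)-\bar\mu(\zeta^y)|\le Cs^{-1/2}(\eps/s)^\alpha+C\sqrt s.
\end{equation}

Now let $y,y'\in K$ and $0<y'-y\le\theta\le\delta/2$. Put $\psi(x)=(x-y)^+-(x-y')^+$ and $\Phi=\chi\cdot(\psi*\zeta_r)$. Here $\chi$ is a smooth cutoff which equals $1$ on $y+B_\delta$ and $0$ outside $y+B_{2\delta}$. Then
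$$
|\Phi|\le\theta,\qquad|\Phi'|\le1_{[y-r,y'+r]}+C\theta,\qquad\Phi''=\zeta^y-\zeta^{y'}+O(\theta).
$$
Outside $K^{3\delta}$ we have $n|P\Phi-\Phi|\le C\theta$. On $K^{3\delta}$, Taylor's formula with integral remainder gives
$$
n(P\Phi-\Phi)=\tfrac12a_n\cdot(\zeta^y-\zeta^{y'})+b_n\Phi'+e_y-e_{y'}+O(\theta),
$$
where
$$
|e_y(x)|\le\int_{-1}^1w_n(|u|)\,|\zeta^y(x+u)-\zeta^y(x)|\,du,\qquad w_n(u)=n\int_u^1T_n(v)\,dv.
$$
The function $|\zeta^y(\cdot+u)-\zeta^y|$ is at most $Cr^{-1}\min\{1,|u|/r\}$, and it vanishes outside two intervals of length $2r$. By \eqref{conc},
$$
\int_{K^{3\delta}}|e_y|\,d\bar\mu\le C\int_0^1w_n(u)\min\{1,u/r\}\,du\le\frac{C}{\sqrt R}+C\int_{\sqrt{R/n}}^1nvT_n(v)\,dv.
$$
Here we used that $\int_0^1w_n=\int_0^1nvT_n(v)\,dv$ is bounded. By (L$'$), the upper limit in $n$ of the right hand side is a function $\kappa_1(R)$ which tends to zero.

By \eqref{conc} we also have $\bar\mu(|\Phi'|)\le C(\theta+r)$. On the other hand,
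$$
n|\bar\mu(P\Phi-\Phi)|=\frac nj\,|\mu_{k_n}(\Phi)-\mu_{k_n-j}(\Phi)|\le C\theta/\eps.
$$
Combining these bounds with (C), we conclude that, uniformly in $y$ and $y'$,
$$
|a(y)\bar\mu(\zeta^y)-a(y')\bar\mu(\zeta^{y'})|\le C\theta/\eps+C\kappa_1(R)+o(1).
$$
The function $a$ is continuous and positive, and $\bar\mu(\zeta^y)\le C$. Take $\eps=\sqrt\theta$ and $s=\eps^{\alpha/2}$ in \eqref{avg}. We find that $u_n=\mu_{k_n}*\zeta_r$ satisfies
$$
\limsup_{n\to\infty}\ \sup_{y,y'\in K,\ |y-y'|\le\theta}|u_n(y)-u_n(y')|\le\omega(\theta)+\kappa(R),
$$
where $\omega(\theta)\to0$ as $\theta\to0$ and $\kappa(R)\to0$ as $R\to\infty$.

We use this on $K^\delta$. By (W), $u_n*\zeta_\theta\to\nu_t*\zeta_\theta$ uniformly. Hence
$$
\limsup_{n\to\infty}\ \sup_K|u_n-\nu_t*\zeta_\theta|\le\omega(\theta)+\kappa(R).
$$
Since $R$ is arbitrary, the functions $\nu_t*\zeta_\theta$ form a Cauchy family in $C(K)$ as $\theta\to0$. Their limit is a continuous density of $\nu_t$, and the claim follows.
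\end{proof}

\subsection{Single points}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $k=[nt]$ and $y\in K\cap E_n$. All estimates below are uniform in $y$. For an integer $L\ge2$ put
$$
G(x)=\ell_n^{-1}P(x,y)1\{|x-y|\le L/\sqrt n\}.
$$
Let $m$ be any measure on $E_n$ of bounded mass which satisfies \eqref{conc} in a fixed neighbourhood $y+B_s$ of $y$. Splitting this neighbourhood into intervals of length $n^{-1/2}$, we get
\begin{equation}\label{last}
0\le\ell_n^{-1}(mP)(y)-m(G)\le C\int_{(L-1)/\sqrt n}^1g_n(u)\,du+Cg_n(s).
\end{equation}
The right hand side vanishes as $n\to\infty$ and then $L\to\infty$. By (S$'$), $\lambda_n(G)\to1$ in the same limit. Taking $m=\mu_{k-1}$, we see that it suffices to prove, for fixed $L$, that
\begin{equation}\label{goal}
\mu_{k-1}(G)-p_t(y)\lambda_n(G)\to0.
\end{equation}

Let $\lambda^*$ be the restriction of $\lambda_n$ to $K^{3\delta}$. By \eqref{last}, (S$'$) and induction on $J$, we have $\ell_n^{-1}(\lambda^*P^J)(x)\to1$ uniformly on $K^s$, for every $s<3\delta$ and every $J$. Thus, with $H=P^JG$ and $\mu=\mu_{k-1-J}$,
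\begin{equation}\label{red}
\mu_{k-1}(G)=\mu(H),\qquad\lambda^*(H)-\lambda_n(G)\to0.
\end{equation}

Let $R\ge1$, $A\ge8$ and $J\ge(R+L)^2$. From now on constants may depend on $L$, but not on $R$, $A$ or $J$. Since $G\le C\sum_{|i|\le L}f_{y+i/\sqrt n}$, Lemma \ref{L:upper} gives $H\le C\sqrt{n/J}$ and
\begin{equation}\label{tailH}
H(z)\le\frac{C\sqrt{J/n}}{|z-y|^2\wedge1},\qquad|z-y|\ge2L/\sqrt n.
\end{equation}
Applying Proposition \ref{P:holder} to $P^{[J/2]}G$, we also get
\begin{equation}\label{oscH}
|H(z)-H(z')|\le C\sqrt{n/J}\,(R^2/J)^\alpha,\qquad z\in K^\delta,\ |z-z'|\le(R+1)/\sqrt n.
\end{equation}

Restrict $\mu$ to $K^{3\delta}$, convolve it with $\zeta_{R/\sqrt n}$ and round it to the lattice. Denote the result by $\mu'$. The measures $\mu$, $\mu'$ and $\lambda^*$ have bounded mass and satisfy \eqref{conc} on $K^\delta$. By \eqref{tailH}, the integral of $H$ over $\{|z-y|>\frac A2\sqrt{J/n}\}$ against any of them is at most $C/A+o(1)$.

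Put $I=\{|z-y|\le A\sqrt{J/n}\}$. In passing from $\mu$ to $\mu'$, mass is moved by at most $(R+1)/\sqrt n$. We use \eqref{oscH} for the mass which starts in $I$, and the preceding bound for the rest. This gives
$$
|\mu(H)-\mu'(H)|\le CA(R^2/J)^\alpha+C/A+o(1).
$$
By Lemma \ref{L:meso}, $|\ell_n^{-1}\mu'(z)-p_t(y)|\le\kappa(R)+o(1)$ for $z\in I\cap E_n$. Moreover, $\lambda^*(H1_I)\le CA$. Consequently,
$$
\limsup_{n\to\infty}\ \sup_{y\in K}|\mu(H)-p_t(y)\lambda^*(H)|\le CA(R^2/J)^\alpha+CA\kappa(R)+C/A.
$$
We combine this with \eqref{red} and let $J\to\infty$, then $R\to\infty$, and then $A\to\infty$. This proves \eqref{goal} and the theorem.
\end{proof}

\section{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{C1}]
By (L), the second moments converge locally uniformly together with the laws. So (C) holds with $a(x)=\int zz^\top\pi(x)(dz)$.

For fixed $j$, the law of $\sqrt n(X_j-x)$ under $\pr_x$ is within $o(1)$ of $\pi(x)^{*j}$ in norm, uniformly on $K$. Indeed, during $j$ steps the chain stays close to $x$ with probability tending to one. The functions
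$$
x\mapsto\sup_{z\in G,\ |z|\le L}\|\pi(x)^{*j}-\pi(x)^{*j}(\cdot-z)\|
$$
are continuous and nonincreasing in $j$. They tend to zero, since each $\pi(x)$ is aperiodic or has an absolutely continuous part. By Dini's theorem the convergence is uniform on $K$, and (M) follows.

To check (S), we use a partition of unity. We may thus assume that $\phi\ge0$ and that, on the support of $\phi$, the law of $\sqrt n\Delta$ is within $\theta$ of a single law $\pi(x_0)$. Replacing $P$ by convolution with the rescaled $\pi(x_0)$ costs at most $\theta\lambda_n(\phi)$. This convolution changes $\phi\lambda_n$ by $o(1)$ in norm, because $\lambda_n$ is translation invariant and $\phi$ is uniformly continuous. The errors sum to at most $C\theta$ over the partition, and $\theta$ is arbitrary. Theorem \ref{T2} now applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Take $X_k=Z_k/\sqrt n$, $\ell_n=n^{-1/2}$ and $D=(0,\infty)$. Condition (W) follows by scaling. If $\Xi$ is the majorant, then $T_n(s)\le\pr(\Xi>s\sqrt n)$ and $g_n(s)\le\sqrt n\,\pr(\Xi\ge s\sqrt n)$, which gives (L$'$). The drift is bounded because $\e\xi(x)=O(1/x)$ and $\sqrt n\,\e[\Xi;\Xi>\sqrt n]\to0$. Conditions (C) and (M) are checked as in Corollary \ref{C1}. The limiting jump $\xi$ is nondegenerate, so (E) holds. Finally,
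$$
\sum_{|i|\le L}\pr(\xi(k-i)=i)\to\pr(|\xi|\le L)\quad\text{as }k\to\infty,
$$
which gives (S$'$).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C3}]
Take $X_k=Y_k/n$, $\ell_n=1/n$, $D=(0,\infty)$ and $K=[c_1,c_2]$. Again (W) follows by scaling. Write $p(j,k)$ for the transition probabilities of $\{Y_k\}$. Under $\pr_j$ we have $Y_1-j=S_j+\eta(j)+O(1)$, where $S_j$ is the centred sum of the $\xi_i(j)$.

Let $j\le4c_2n$ and $v\ge\sqrt n$. The Fuk--Nagaev inequality \cite[Lemma 2.3]{Pe} states that
$$
\pr(|S_j|>2u)\le j\,\pr(|\xi(j)-\e\xi(j)|\ge u)+C\big(u^{-2}\operatorname{Var}S_j\big)^2.
$$
Therefore,
\begin{equation}\label{FN}
\pr_j(|Y_1-j|>v)\le Cn\,\pr(\widehat\xi>v/8)+Cn^2v^{-4}+\pr(\widehat\eta>v/4).
\end{equation}
For $v\ge cn$, the right hand side is $o(1/n)$. For $j>4c_2n$, the exponential Chebyshev inequality for nonnegative summands gives $\pr_j(Y_1\le c_2n)\le e^{-cn}$. Hence
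$$
\int_{L/\sqrt n}^1nsT_n(s)\,ds\le C\,\e[\widehat\xi^{\,2};\widehat\xi>L\sqrt n/8]+\frac C{L^2}+\frac Cn\,\e[(\widehat\eta\wedge n)^2]+o(1)=\frac{C}{L^2}+o(1).
$$

Let $B>0$ be the variance of the limiting offspring law. The laws of $\xi(j)$ converge and have uniformly integrable squares, so the usual proof of Gnedenko's theorem is uniform in $j$. Since $\eta(j)$ is tight, we get
\begin{equation}\label{Gned}
\sup_k\Big|\sqrt{2\pi Bj}\,p(j,k)-e^{-(k-j)^2/(2Bj)}\Big|\to0\quad\text{as }j\to\infty.
\end{equation}

To bound $g_n$, let $k\in nK$. If $j\le c_1n/2$ or $j>4c_2n$, the tail estimates above show that $np(j,k)=o(1)$. For the remaining $j$, split $S_j$ into two halves. Each half takes any given value with probability at most $C/\sqrt n$. If $Y_1=k$ and $|k-j|\ge v\ge\sqrt n$, then one of the halves or $\eta(j)$ exceeds $v/4$ in absolute value, and there is a half which is independent of this variable. Consequently,
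$$
p(j,k)\le Cn^{-1/2}\big(nv^{-2}+\pr(\widehat\eta>v/4)\big).
$$
Thus $g_n(0)=O(\sqrt n)$ and $\int_{L/\sqrt n}^1g_n(s)\,ds\le C/L+o(1)$. This proves (L$'$).

Relation \eqref{Gned} implies (M), with one step, and (S$'$). Together with (L) it gives (C), with $a(x)=Bx$. Finally, for $j\in nK$,
$$
|b_n(j/n)|\le C+\e\widehat\eta+\big(\e S_j^2\big)^{1/2}\,\pr_j(|Y_1-j|>n)^{1/2},
$$
which is bounded by \eqref{FN}. So (E) holds, and Theorem \ref{T3} completes the proof.
\end{proof}

\end{document}
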